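\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The Integrability of Negative Powers of Strictly Subharmonic Functions and a van der Corput Lemma for the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove sublevel set and oscillatory integral estimates for functions satisfying $\Delta v\geq1$ in a ball of $\R^n$, $n\geq2$, with no convexity assumption and no upper bound on $\Delta v$. If $v\leq M$, the largest possible measure of the part of $\{|v|<t\}$ in a smaller concentric ball is
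\[
\exp\Bigl(-\frac{\log^n(1/t)}{\log^{n-1}(M/t)}\Bigr),
\]
up to dimensional constants in front and in the exponent. For fixed $M$ the decay is a power of $t$, and the exponent does not deteriorate with the dimension: $|v|^{-s}$ is locally integrable for all $s<1/9$, and for all $s<1/4$ in the plane. The uniform estimate with exponent $1/3$ is false, although $1/2$ is correct on the line. For bounded $v$, oscillatory integrals with phase $\tau v$ are $O(\tau^{-s})$ for all $s<1/12$, in every dimension. Applications are given to the Saint Venant problem, Green functions, harmonic measure and free boundaries.
\end{abstract}

\section{Introduction}

\subsection{Background}

If $v''\geq1$ on an interval, then $|\{|v|<t\}|\leq Ct^{1/2}$ and $|\int e^{i\tau v}|\leq C|\tau|^{-1/2}$. Carbery, Christ and Wright \cite{CCW} extended these forms of van der Corput's lemma to lower bounds on a mixed partial derivative. Carbery \cite{Ca} proved that $|\{v<t\}|\leq Ct^{n/2}$ for nonnegative convex functions in $\R^n$ with $\det D^2v\geq1$.

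Carbery, Maz'ya, Mitrea and Rule \cite{CMMR} asked what survives when the determinant is replaced by the trace, that is, under the hypothesis
\begin{equation}\label{hyp}
\Delta v\geq1,
\end{equation}
and what the constant in such an estimate should depend on. This question led them to study the $\beta$-integral $\int_\Omega u^{-\beta}\,dx$ of the solution of the Saint Venant problem
\begin{equation}\label{SV}
\Delta u=-1\ \mbox{ in }\Omega,\qquad u\in W^{1,2}_0(\Omega).
\end{equation}

Two obstructions are known. The exponent $n/2$ fails even for convex functions \cite{CMMR}. More seriously, \eqref{hyp} alone gives no estimate: by complex approximation, a solution of $\Delta v=1$ in a square can be arbitrarily small on a set of nearly full measure \cite{CCW}. Such solutions are very large elsewhere. This was quantified by Steinerberger \cite{St} and Green \cite{Gr}, who gave lower bounds for the measure of a superlevel set in terms of a norm of $v$. In the plane, and for $1\leq\Delta v\leq C$, Steinerberger also bounded $|\{|v|<t\}|$ in terms of $\int|\nabla v||v|^{-\alpha}$. His bound suggests the rate $t^{1/2}$ for typical functions, and he raised the problem in higher dimensions.

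\subsection{Overview and motivation}

We write $B_r=B(0,r)$, and understand \eqref{hyp} to mean that $v-|x|^2/(2n)$ is subharmonic. Since the size of $v$ has to enter, we study
\[
\Theta_n(t,M):=\sup\bigl\{|\{x\in B_1:|v(x)|<t\}|:\ \Delta v\geq1\mbox{ and }v\leq M\mbox{ in }B_2\bigr\}
\]
for $0<t\leq1/2$ and $M\geq2$. The associated critical exponent is
\[
\kappa_n:=\sup\bigl\{s:\ \textstyle\sup_t t^{-s}\Theta_n(t,M)<\infty\mbox{ for every }M\bigr\}.
\]
Subharmonic functions are locally bounded above, so \eqref{hyp} implies $|v|^{-s}\in L^1_{loc}$ for all $0<s<\kappa_n$.

The problem is closely tied to harmonic measure. A sublevel set of $v$ absorbs at least as much flux as it has volume. It therefore resembles the part of a boundary on which balls of radius $r$ have harmonic measure at least $r^n$.

For simply connected planar domains such sets are governed by the universal integral means spectrum $\mathcal B(q)$; see \cite{CJ,JM,BS}. Binder, Ivrii, Prause and Smirnov \cite{BIPS} recently proved that $\mathcal B(q)<q^2/4$ for $0<|q|<2$. In $\R^n$, Bourgain's theorem \cite{Bo} on the dimension of harmonic measure now has dimension-free versions \cite{BJ,Gap}. These describe typical boundary points. Sublevel set estimates require power bounds on atypical points, in every dimension and for arbitrary subharmonic functions, and we prove such bounds here.

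\subsection{Description of results and layout of the paper}

The first theorem identifies the nature of the constant.

\begin{theorem}\label{T1}
Let $n\geq2$, and put $L=\log(1/t)$ and $K=\log(M/t)$. There are $c,C>0$, depending only on $n$, such that
\[
c\exp\bigl(-CL^n/K^{n-1}\bigr)\leq\Theta_n(t,M)\leq C\exp\bigl(-cL^n/K^{n-1}\bigr).
\]
In particular, as $t\to0$, we have $\Theta_n(t,M(t))\to0$ if and only if $\log M(t)=o(L^{n/(n-1)})$.
\end{theorem}

The second gives explicit exponents.

\begin{theorem}\label{T2}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] $\Theta_n(t,M)\leq C(n,s)(M^{7/2}t)^s$ for $0<s<1/9$, and $\Theta_2(t,M)\leq C(s)(Mt)^s$ for $0<s<1/4$.
\item[(ii)] $\kappa_n<1/3$. Hence $1/9\leq\kappa_n<1/3$ for all $n\geq2$, and $1/4\leq\kappa_2<1/3$.
\item[(iii)] If $\Delta v\geq1$ and $|v|\leq M$ in $B_2$, then for $0<s<1/12$, $\chi\in C^1_0(B_1)$ and real $\tau\neq0$,
\[
\Bigl|\int e^{i\tau v}\chi\,dx\Bigr|\leq C(n,s,M)\|\chi\|_{C^1}|\tau|^{-s}.
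\]
\end{enumerate}
\end{theorem}

We do not determine $\kappa_n$ exactly, and we do not expect $1/9$ or $1/12$ to be optimal. Part (i) comes from the following inequality, in which $\Delta U$ denotes the density of the absolutely continuous part of the Riesz measure.

\begin{theorem}\label{T3}
Let $0<\sigma<1$. Suppose that $0<\beta<2\sigma^2/(1+5\sigma^2)$, or that $n=2$ and $0<\beta<\sigma$. Then every subharmonic function $U$ in $B_2$ with $0\leq U\leq1$ satisfies
\[
\int_{B_1\cap\{U>0\}}\Bigl(\frac{\Delta U}{U^\beta}+\frac{|\nabla U|^2}{U^{1+\beta}}\Bigr)^{1-\sigma}dx\leq C(n,\beta,\sigma).
\]
\end{theorem}

For Green functions of simply connected planar domains, the gradient term amounts to $\mathcal B(q)\leq q^2/4$ for $0<q<2$. That case is contained in \cite{BIPS}, and we claim no novelty for it.

Theorem \ref{T1} is proved in Sections \ref{S2} and \ref{S3}. The argument combines an alternative in the spir of \cite{Bo} with the mean porosity idea of Jones--Makarov \cite{JM} and Koskela--Rohde \cite{KR}. The exponent $n/(n-1)$, and examples built on systems of tubes, occur in the growth theorems for frequently oscillating subharmonic functions in \cite{BGLS,Gl}, which are the closest precedents we know.

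Section \ref{S4} contains the main new tool. We regularise $U$ by solving an obstacle problem for the inequality $\Delta u\leq\lambda u^\beta$, or a version of it with $|\nabla u|^\beta$, and then average integral identities over $\lambda$. The use of a linear obstacle problem as a dimension-free Calder\'on--Zygmund decomposition comes from Ouyang, Spector and Stockdale \cite{OSS}. Section \ref{S5} treats the plane, Section \ref{S6} oscillatory integrals, and Section \ref{S7} applications.

The letters $c,C$ denote positive constants that may vary between occurrences. In Sections \ref{S2} and \ref{S3} they depend only on $n$.

\section{Estimates for the zero set of a subharmonic function}\label{S2}

Dyadic cubes are half-open, $\ell(q)$ is the side of $q$, and $3q$ is the union of $q$ and its neighbours of the same size. We begin with a standard growth lemma.

\begin{lemma}\label{growth}
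Let $U\geq0$ be subharmonic near the closure of $3q$. Suppose that $q\cap\{U=0\}$ carries a probability measure $\nu$ with $\nu(q')\leq2(\ell(q')/\ell(q))^{n-1}$ for all dyadic $q'\subseteq q$. Then $\sup_qU\leq(1-c_1)\sup_{3q}U$, where $c_1=c_1(n)>0$.
\end{lemma}

\begin{proof}
Take $\ell(q)=1$ and $\sup_{3q}U=1$. The Green potential $V$ of $\nu$ in the interior of $3q$ satisfies $V\leq C$ everywhere and $V\geq c$ on $q$. The nonnegative superharmonic function $1-U$ equals $1$ $\nu$-a.e. By the domination principle, $1-U\geq V/C$.
\end{proof}

\begin{proposition}\label{step}
There are $\eps_0,c_0>0$, depending only on $n$, with the following property. Let $\eps\leq\eps_0$ be a power of $2$, and put $a=c_0\eps^{n-1}$ and $b=\eps^n$. Let $Q$ be a dyadic cube, let $U\geq0$ be subharmonic near the closure of $3Q$, and let $\nu$ be a finite measure carried by $\{U=0\}$. Fix $t\geq0$ and write $m(q)=\max\{t,\sup_{3q}U\}$. Assume that $\sup_{3q}U\geq t$ for every dyadic $q\subset Q$ of side $\ell(Q)/8$ with $\nu(q)>0$. If
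\begin{equation}\label{ind}
\nu(q)\leq A\,\ell(q)^{n-a}m(q)^b
\end{equation}
holds for all dyadic $q\subsetneq Q$, then it holds for $q=Q$.
\end{proposition}

\begin{proof}
We may assume $\ell(Q)=1$, $\eps\leq1/16$ and $a\leq1/2$. Note that $m$ increases with the cube. Call $q\subsetneq Q$ \emph{light} if \eqref{ind} holds with $A/2$ in place of $A$. If $q$ is not light, then \eqref{ind} for its subcubes shows that Lemma \ref{growth} applies to $\nu|_q/\nu(q)$.

Let $Q_*$ be a dyadic cube of side $1/8$ with a vertex at the centre of $Q$, and put $J=1/(8\eps)$. We select distinct dyadic cubes $q_1,\dots,q_{J+1}$ of side $\eps$. First choose $q_1\subset3Q_*$ with $\sup_{q_1}U=\sup_{3Q_*}U$. Given $q_1,\dots,q_j$, choose $q_{j+1}$, among the unselected cubes touching their union, so that $\sup_{q_{j+1}}U$ is largest. All these cubes lie in $Q$.

By the Maximum Principle the numbers $s_j=\sup_{q_j}U$ are nondecreasing, and $\sup_{3q_j}U\leq s_{j+1}$. Thus $s_j\leq(1-c_1)s_{j+1}$ whenever $q_j$ is not light.

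\emph{Case 1: at least half of $q_1,\dots,q_J$ are not light.} Then $\sup_{3Q_*}U\leq e^{-c/\eps}m(Q)$. So either $\nu(Q_*)=0$ or $m(Q_*)^b\leq e^{-c\eps^{n-1}}m(Q)^b$. Summing \eqref{ind} over the $8^n$ subcubes of side $1/8$ gives
\[
\nu(Q)\leq A\,m(Q)^b\,8^a\bigl(1-8^{-n}(1-e^{-c\eps^{n-1}})\bigr).
\]
This is at most $A\,m(Q)^b$ if $c_0$ is small.

\emph{Case 2: at least half of $q_1,\dots,q_J$ are light.} Let $\mathcal P$ be the partition of $Q$ consisting of $q_1,\dots,q_J$ and the maximal dyadic cubes disjoint from them. Since $J\eps\leq1$, the centres of the $q_j$ lie on a curve of length at most $2\sqrt n$. The parent of every member of $\mathcal P$ contains such a centre. Hence $\mathcal P$ has at most $C2^i$ members of side $2^{-i}$, and
\[
\sum_{q\in\mathcal P}\ell(q)^{n-a}\leq1+C\sum_{i\geq1}2^{i(1-n)}(2^{ia}-1)\leq1+Ca.
\]
The light cubes save at least $\frac12\cdot\frac J2\,\eps^n=\eps^{n-1}/32$. Therefore
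\[
\nu(Q)\leq A\,m(Q)^b\bigl(1+Ca-\eps^{n-1}/32\bigr),
\]
and the conclusion again follows if $c_0$ is small.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T1}]
We may assume that $t$ is small. Let $E=B_1\cap\{|v|<t\}$, let $U=(v-t)_+$, and let $\nu$ be Lebesgue measure on $E$. For $x\in E$ and $r<1$, \eqref{hyp} gives $\sup_{B(x,r)}v\geq-t+r^2/(2n)$. Thus $\sup_{3q}U\geq t$ whenever $q$ meets $E$ and $\ell(q)\geq r_0:=\sqrt{6nt}$.

Cover $B_1$ by dyadic cubes $Q$ of a fixed size, depending on $n$, such that $3Q\Subset B_2$. With $A=(8r_0)^at^{-b}$, inequality \eqref{ind} is trivial for subcubes of side less than $8r_0$. Proposition \ref{step} extends it, one generation at a time, to the cubes $Q$. Hence
\[
|E|\leq Ct^{a/2}(M/t)^b=C\exp\bigl(-\tfrac12c_0\eps^{n-1}L+\eps^nK\bigr).
\]
Now take for $\eps$ the largest power of $2$ not exceeding $\min\{\eps_0,c_0/4\}L/K$.
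\end{proof}

\section{Barrier functions in networks of tubes}\label{S3}

Fix $j_0=j_0(n)\geq1$ such that $Q_0:=[0,2^{-j_0})^n\subset B_1$.

\begin{lemma}\label{tubes}
There is $C_1=C_1(n)\geq1$ with the following property. If $\eps\leq1/(4n)$ is a power of $2$ and $N\geq j_0$ is an integer, then there is $v$ with $\Delta v\geq1$ and $v\leq e^{C_1N/\eps}$ in $B_2$, such that $|v|\leq C_14^{-N}\eps^{-n}$ on a subset of $Q_0$ of measure at least $|Q_0|\exp(-C_1N\eps^{n-1})$.
\end{lemma}

\begin{proof}
Let $D_j$ be the open set of $x$ for which the fractional part of $2^jx_i$ lies in $(0,\eps)$ for at least $n-1$ indices $i$. It is a network of tubes, whose axes meet at the nodes
\[
Z_j=2^{-j}\bigl(\mathbb Z^n+\tfrac\eps2(1,\dots,1)\bigr).
\]
Put $D=\bigcup_{j=j_0}^ND_j$.

For $x$ uniformly distributed in $Q_0$, the event $x\in D_j$ has probability at most $n\eps^{n-1}$. Up to a null set it is a decreasing function of finitely many binary digits of the coordinates. Increasing events are positively correlated, by Harris's inequality \cite{Ha}. Therefore
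\begin{equation}\label{harris}
|Q_0\setminus D|\geq|Q_0|(1-n\eps^{n-1})^{N}.
\end{equation}

Choose $z_*\in Z_{j_0}$ with $4<|z_*|<6$, and let $B_*=B(z_*,\eps2^{-j_0-1})$. Let $G\in W^{1,2}_0(D\cap B_{20})$ solve $-\Delta G+G=\mathbf 1_{B_*}$, and extend $G$ by zero. Then $0\leq G\leq1$, and $\Delta G\geq G$ in $B_3$. Comparison with a paraboloid gives $G\geq c\eps^2$ on $\frac12B_*$.

A node of $Z_{j+1}$ can be joined to a node of $Z_j$ by following at most $n$ edges of the finer network and then one segment inside a crossing of the coarser one. This path has length at most $C2^{-j}$ and stays at distance at least $c\eps2^{-j}$ from $\partial D$. So each $z\in Z_N\cap B_3$ is joined to $z_*$ by a Harnack chain of at most $CN/\eps$ balls in $D\cap B_{20}$. The weak Harnack inequality yields
\[
G\geq e^{-CN/\eps}\quad\mbox{on }B^z:=B(z,\eps2^{-N-2}),\qquad z\in Z_N\cap B_3.
\]

Let $\phi$ be the $2^{-N}\mathbb Z^n$-periodic solution, with mean zero, of
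\[
\Delta\phi=1-\sum_{z\in Z_N}2^{-Nn}|B^z|^{-1}\mathbf 1_{B^z}.
\]
The right-hand side is $O(\eps^{-n})$, so $|\phi|\leq C4^{-N}\eps^{-n}$. For a sufficiently large $C'=C'(n)$, the function $v=e^{C'N/\eps}G+\phi$ satisfies $\Delta v\geq1$ in $B_2$. It equals $\phi$ a.e.\ outside $D$, and \eqref{harris} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T1}]
Let $C_2=C_2(n)$ be large. If $K\leq C_2L$ or $L\leq C_2$, the example $v=x_1^2/2$ suffices, since it gives $\Theta_n\geq ct^{1/2}$. Also, $\Theta_n$ increases with $M$, and $L^n/K^{n-1}\leq1$ when $K=L^2$. We may therefore assume $C_2L\leq K\leq L^2$.

Choose an integer $N\geq j_0$ with $L\leq N\leq CL$ and $C_14^{-N}L^n<t$. Let $\eps$ be the power of $2$ in $[2C_1N/K,\,4C_1N/K)$. Then $1/L\leq\eps\leq1/(4n)$ and $e^{C_1N/\eps}\leq e^{K/2}\leq M$. The function given by Lemma \ref{tubes} is thus admissible, and $|v|<t$ on a set of measure at least $c\exp(-CL^n/K^{n-1})$.
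\end{proof}

\section{An obstacle problem and exponents independent of the dimension}\label{S4}

Call $U$ \emph{normalised} if it is smooth, positive and subharmonic in $\R^n$, and $U=4|x|^2-5$ for $|x|\geq3/2$.

Any smooth subharmonic $U_0$ in $B_{7/4}$ with $0<U_0\leq1$ agrees in $B_1$ with a normalised function. Indeed, let $\vartheta$ be smooth and convex with $\vartheta(s)=|s|$ for $|s|\geq1$. With $V=4|x|^2-5$, take the regularised maximum $\frac12(U_0+V+\vartheta(U_0-V))$ and extend it by $V$.

Fix a normalised $U$ and write $B=B_2$. We treat two weights $W$ together, each with an associated expression $p[u]$:
\[
\begin{array}{lll}
\mbox{(I)}&W=u^\beta,\quad 0<\beta<1,&p[u]=u^{-1-\beta}|\nabla u|^2;\\[4pt]
\mbox{(II)}&W=\langle\nabla u\rangle^\beta,\quad\beta=\frac13,&p[u]=\langle\nabla u\rangle^{-2-\beta}D^2u\,\nabla u\cdot\nabla u.
\end{array}
\]
Here $\langle\xi\rangle=(\eta^2+|\xi|^2)^{1/2}$, with a parameter $0<\eta\leq1$. In both cases we put $g[u]=\Delta u/W$, so that
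\begin{equation}\label{first}
\dv(\nabla u/W)=g[u]-\beta p[u].
\end{equation}
Unless stated otherwise, constants depend only on $n,\beta,\sigma$, and not on $U$, $\eta$ or $\lambda$.

\begin{lemma}\label{obst}
There is $\lambda_0=\lambda_0(n)\geq1$ such that, for each $\lambda\geq\lambda_0$, there is $u_\lambda\in\bigcap_{q<\infty}W^{2,q}(B)$ with
\[
u_\lambda\geq U,\qquad g[u_\lambda]\leq\lambda\ \mbox{ a.e.},\qquad g[u_\lambda]=\lambda\ \mbox{ a.e.\ on }O_\lambda:=\{u_\lambda>U\}.
\]
The sets $O_\lambda$ lie in $B_{7/4}$, decrease with $\lambda$, and are empty for large $\lambda$ (depending on $U$ and $\eta$).
\end{lemma}

\begin{proof}
For $w\in C^1(\overline B)$, let $f=\lambda W(w_+,\nabla w)$. Let $Tw$ be the solution of the classical obstacle problem
\[
\min\{u-U,\,f-\Delta u\}=0\ \mbox{ in }B,\qquad u=U\ \mbox{ on }\partial B.
\]
The Lewy--Stampacchia inequality gives $\min\{f,\Delta U\}\leq\Delta Tw\leq f$; see \cite{KS}. Thus $T$ is a compact continuous map of $C^1(\overline B)$ with sublinear growth. Schauder's theorem provides a fixed point $u_\lambda$.

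Suppose that $\psi\in W^{2,q}(B)$ for some $q>n$, that $\psi\geq U$, and that $g[\psi]\leq\lambda$. The set $\{u_\lambda>\psi\}$ lies in $O_\lambda$. The weight is nondecreasing in $u$ and Lipschitz in $\nabla u$, so on this set
\[
\Delta(u_\lambda-\psi)\geq-C_{\lambda,\eta}|\nabla(u_\lambda-\psi)|.
\]
The Maximum Principle gives $u_\lambda\leq\psi$. Taking $\psi=u_{\lambda'}$ with $\lambda'<\lambda$ proves monotonicity. Taking $\psi=U$ shows that $O_\lambda$ is empty for large $\lambda$.

Finally, fix a radial $C^2$ function $\psi\geq4|x|^2-5$ which equals $5+(|x|-3/2)_+^3$ in a neighbourhood of $\overline{B_{3/2}}$, has positive radial derivative for $|x|>3/2$, and equals $4|x|^2-5$ for $|x|\geq7/4$. Since $U\leq4$ in $B_{3/2}$, we have $\psi\geq U$. Moreover $\Delta\psi\leq\lambda_0\min\{1,|\nabla\psi|^{1/3}\}$ in $B$ for a suitable $\lambda_0(n)$. Hence $u_\lambda\leq\psi$, and so $O_\lambda\subset B_{7/4}$.
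\end{proof}

Write $g_\lambda,p_\lambda$ for $g[u_\lambda],p[u_\lambda]$, and $g,p$ for $g[U],p[U]$. Outside $O_\lambda$, the derivatives of $u_\lambda$ and $U$ up to order two agree a.e. So $g_\lambda=g$ and $p_\lambda=p$ a.e.\ there, and $u_\lambda$ is subharmonic. Define the bounded function
\[
\Lambda(x)=\sup\bigl(\{\lambda_0\}\cup\{\lambda\geq\lambda_0:x\in O_\lambda\}\bigr).
\]
Then $\{\Lambda>\lambda\}\subseteq O_\lambda\subseteq\{\Lambda\geq\lambda\}$. Using rational values of $\lambda$, we also see that $0\leq g\leq\Lambda$ a.e.

Near $\partial B$ we have $u_\lambda=4|x|^2-5$, so all the boundary terms below are bounded by constants. In particular, \eqref{first} gives
\begin{equation}\label{lin}
\Bigl|\int_B(g_\lambda-\beta p_\lambda)\,dx\Bigr|\leq C.
\end{equation}

The next lemma averages an integral inequality over $\lambda$.

\begin{lemma}\label{aver}
Let $0<\sigma<1$, and let $F$ be a Borel function of three variables. Suppose that, for every $\lambda\geq\lambda_0$,
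\[
\int_BF(g_\lambda,p_\lambda,\lambda)\,dx\leq C(1+\log\lambda),\qquad F(g_\lambda,p_\lambda,\lambda)\geq A_0\lambda\ \mbox{ a.e.\ on }O_\lambda,
\]
where $A_0$ is a constant. Suppose also that $F(g,p,\lambda)\geq-C_{U,\eta}(1+\log\lambda)$ a.e. Then
\begin{equation}\label{av}
\int_B\Bigl(\frac{A_0}{1-\sigma}\Lambda^{1-\sigma}+\int_\Lambda^\infty F(g,p,\lambda)\frac{d\lambda}{\lambda^{1+\sigma}}\Bigr)dx\leq C.
\end{equation}
\end{lemma}

\begin{proof}
For all but countably many $\lambda$, the set $\{\Lambda=\lambda\}$ is null. For these $\lambda$,
\[
A_0\lambda\,|\{\Lambda>\lambda\}|+\int_{\{\Lambda\leq\lambda\}}F(g,p,\lambda)\,dx\leq C(1+\log\lambda).
\]
Multiply by $\lambda^{-1-\sigma}$ and integrate over $(\lambda_0,\infty)$. The lower bound on $F$ justifies the exchange of integrals.
\end{proof}

We now derive the quadratic inequalities to which Lemma \ref{aver} will be applied. The first is a weighted form of a familiar bound for $\int|\nabla u|^4u^{-2}$; compare \cite{LV}.

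\begin{lemma}\label{quad}
We have
\begin{equation}\label{Q}
\int_B\bigl((p_\lambda-yg_\lambda)^2-R^2g_\lambda^2\bigr)\,dx\leq C,
\end{equation}
with $y=0$ and $R=(2\beta-5\beta^2)^{-1/2}$ in case {\rm(I)} when $\beta<2/5$, and with $y=-1$ and $R=2$ in case {\rm(II)}.
\end{lemma}

\begin{proof}
We compute for a smooth function $u$, writing $g,p$ for $g[u],p[u]$ within this proof. The integrated inequalities involve only second derivatives, so they pass to $u_\lambda$ by mollification. Put
\[
H=D^2u/W,\qquad Y=W^{-2}(D^2u\,\nabla u-\Delta u\,\nabla u),
\]
and let $|H|$ denote the Hilbert--Schmidt norm.

In case (I), let $h=He\cdot e$, where $e$ is a unit vector with $\nabla u=|\nabla u|e$. Let $Z=u^{-1-2\beta}|\nabla u|^2\nabla u$. Then
\[
\dv Y=|H|^2-g^2-2\beta p(h-g),\qquad\dv Z=pg+2ph-(1+2\beta)p^2.
\]
Since $|H|^2\geq h^2$, it follows that
\[
\dv(Y-2\beta Z)\geq(h-3\beta p)^2+(2\beta-5\beta^2)p^2-g^2.
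\]

In case (II), let $e=\nabla u/\langle\nabla u\rangle$. Then $|e|\leq1$ and $p=He\cdot e$, so $|p|\leq|He|\leq|H|$. Therefore
\[
\dv Y=|H|^2-g^2-\tfrac23\bigl(|He|^2-gp\bigr)\geq\tfrac13\bigl((p+g)^2-4g^2\bigr).
\]
In both cases, integration over $B$ gives \eqref{Q}.
\end{proof}

\begin{proposition}\label{main}
Let $\sigma<1$. Assume that $\beta<2\sigma^2/(1+5\sigma^2)$ and $\sigma>0$ in case {\rm(I)}, and that $\sigma>1/2$ in case {\rm(II)}. Then
\begin{equation}\label{key}
\int_B\Lambda^{1-\sigma}\bigl(1+|p|/\Lambda\bigr)\,dx\leq C.
\end{equation}
\end{proposition}

\begin{proof}
Put $\gamma=1/\beta-y$. In both cases the hypothesis on $\sigma$ gives $\gamma\sigma>R$. With $z=p-yg$, we have $\gamma g-z=g/\beta-p$. Define
\[
F(g,p,\lambda)=\lambda^{-1}(z^2-R^2g^2)+2\gamma\sigma^2(\gamma g-z).
\]
By \eqref{lin} and \eqref{Q}, $\int_BF(g_\lambda,p_\lambda,\lambda)\,dx\leq C$. On $O_\lambda$ we have $g_\lambda=\lambda$, and minimising in $z$ shows that $F\geq A_0\lambda$ there, with
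\[
A_0=\gamma^2\sigma^2(2-\sigma^2)-R^2.
\]

Set $\bar z=z/\Lambda$ and $\bar g=g/\Lambda\in[0,1]$. The integrand in \eqref{av} is $\Lambda^{1-\sigma}$ times
\begin{align*}
&\frac{A_0}{1-\sigma}+\frac{\bar z^2-R^2\bar g^2}{1+\sigma}+2\gamma\sigma(\gamma\bar g-\bar z)\\
&\qquad=\frac{\gamma^2\sigma^2-R^2}{1-\sigma}+\frac{(\bar z-\gamma\sigma(1+\sigma))^2}{1+\sigma}+\bar g\Bigl(2\gamma^2\sigma-\frac{R^2\bar g}{1+\sigma}\Bigr).
\end{align*}
Since $\gamma\sigma>R$, the first term is a positive constant and the third is nonnegative. The sum is therefore at least $c(1+|p|/\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} when $\beta<2\sigma^2/(1+5\sigma^2)$]
Since $g\leq\Lambda$, estimate \eqref{key} in case (I) gives $\int_B(g+p)^{1-\sigma}dx\leq C$ for normalised functions.

For general $U$, apply this to the normalised extension of $(U*\phi_\delta+\delta)/(1+\delta)$, where $\phi_\delta$ is a standard mollifier. As $\delta\to0$, these functions, their gradients and their Laplacians converge a.e.\ in $B_1$ to $U$, $\nabla U$ and the density $\Delta U$. Fatou's lemma completes the proof.
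\end{proof}

\section{The case of the plane}\label{S5}

In this section $n=2$ and we are in case (I). We replace Lemma \ref{quad} by an inequality coming from the total curvature of level curves. The idea of using topology to control an integral of $\log|\nabla u|$ goes back to work of Carleson and of Jones and Wolff; see \cite{JW}.

\begin{lemma}\label{GB}
With the integrand taken to be zero where $p_\lambda=0$,
\[
\int_B\bigl((1-\beta)p_\lambda-(g_\lambda-\beta p_\lambda)\log p_\lambda\bigr)\,dx\leq C.
\]
\end{lemma}

\begin{proof}
Let $u$ be a mollification of $u_\lambda$, extended by $U$ outside $B$. Then $u$ is smooth, positive and subharmonic, and equals $4|x|^2$ plus a constant near $\partial B$. Within this proof write $g,p$ for $g[u],p[u]$. Note that $g=0$ a.e.\ on $\{\nabla u=0\}$. Elsewhere put $e=\nabla u/|\nabla u|$ and $h=u^{-\beta}D^2u\,e\cdot e$, so that
\[
g-h=u^{-\beta}|\nabla u|\dv e.
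\]

For almost every $t$, the set $\{u=t\}\cap B$ is a finite union of smooth Jordan curves. By the Maximum Principle, $e$ is the outer normal on each of them. The integral of $\dv e$ over each curve is therefore $2\pi$. The coarea formula and \eqref{first} give
\begin{equation}\label{curv}
\int_{\{p>0\}}h\,dx\leq\int_Bg\,dx\leq\beta\int_Bp\,dx+C.
\end{equation}

For $0<\delta<1$ we have
\[
\dv\bigl(\log(p+\delta)\,u^{-\beta}\nabla u\bigr)=(g-\beta p)\log(p+\delta)+\frac{p}{p+\delta}\bigl(2h-(1+\beta)p\bigr).
\]
Integrate over $B$ and let $\delta\to0$, using monotone convergence for the term $g\log(p+\delta)$. Together with \eqref{curv}, this proves the inequality for $u$.

As the mollification is removed, the integrands stay uniformly bounded below. They converge a.e.\ on $\{p_\lambda>0\}$ and have nonnegative lower limit on $\{p_\lambda=0\}$. Fatou's lemma gives the result.
\end{proof}

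\begin{proof}[Proof of Theorem \ref{T3} when $n=2$ and $\beta<\sigma$]
By H\"older's inequality we may assume $\sigma\leq2\beta$. As before, it suffices to prove \eqref{key}. Let
\[
F(g,p,\lambda)=(1-\beta)p-(g-\beta p)\log(p/\lambda),
\]
with $F=0$ when $p=0$. Lemma \ref{GB} and \eqref{lin} give $\int_BF(g_\lambda,p_\lambda,\lambda)\,dx\leq C(1+\log\lambda)$. Almost everywhere on $O_\lambda$ we have $g_\lambda=\lambda$ and $\xi:=p_\lambda/\lambda>0$, so that
\[
F/\lambda=(1-\beta)(\xi-\log\xi)+\beta(\xi-1)\log\xi\geq1-\beta.
\]
Thus Lemma \ref{aver} applies with $A_0=1-\beta$.

Put $k=p/\Lambda$, $\bar g=g/\Lambda\in[0,1]$ and $d=1/\beta-1/\sigma>0$, and recall that $\bar g=0$ a.e.\ where $k=0$. The integrand in \eqref{av} is $\Lambda^{1-\sigma}$ times
\begin{align*}
&\frac{1-\beta}{1-\sigma}+\frac\beta\sigma\,k(\log k-1+d)+\bar g\Bigl(\frac1{\sigma^2}-\frac{\log k}\sigma\Bigr)\\
&\qquad\geq\Bigl(1-\frac\beta\sigma\Bigr)+\frac{\beta d}\sigma\,k+\frac\beta\sigma(k\log k-k+1)-\frac14(\log_+k)^2.
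\end{align*}
Now $k\log k-k+1\geq\frac12(\log_+k)^2$ and $\beta/\sigma\geq\frac12$. The last line is therefore at least $c(1+k)$, which proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
By mollification, a slight dilation and Fatou's lemma, we may assume that $v$ is smooth. Apply Theorem \ref{T3} to $U=(v+t)_+/(M+t)$. On the open set $\{|v|<t\}$ we have $U^{-\beta}\Delta U\geq(2t)^{-\beta}(M+t)^{\beta-1}$. Hence
\[
|B_1\cap\{|v|<t\}|\leq C\bigl(t^\beta M^{1-\beta}\bigr)^{1-\sigma}.
\]
Take $\sigma>1/2$, with $\beta=2/9$ in general and $\beta=1/2$ when $n=2$.
\end{proof}

We turn to the counterexample. The next lemma is an elementary form of the fractal approximation principle of \cite{CJ,Ma}.

\begin{lemma}\label{iter}
Let $\overline{B(x_j,r)}$, $1\leq j\leq N$, be disjoint closed discs in $B_{1/2}\subset\R^2$. Let $w\in C(\overline{B_1})$ equal $1$ on $\partial B_1$, vanish on the discs $\overline{B(x_j,r/2)}$, and be harmonic elsewhere. Suppose that $w>r^2$ on every circle $\partial B(x_j,r)$, and that $N>r^{-4/3}$. Then $\kappa_n<1/3$ for all $n\geq2$.
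\end{lemma}

\begin{proof}
Put $v_0=w+\delta|x|^2$, so that $\Delta v_0\geq4\delta$. Here $\delta\in(0,1)$ is so small that $w>r^2(1+\delta)$ on the circles $\partial B(x_j,r)$, and $\delta<r^2\min_{\partial B_{1/2}}w$.

Given $v_k$, let $w_j(x)=r^2v_k((x-x_j)/r)$. Define $v_{k+1}$ to be $w_j$ on $B(x_j,r/2)$, to be $\max\{v_0,w_j\}$ on $B(x_j,r)\setminus B(x_j,r/2)$, and to be $v_0$ elsewhere. All the $v_k$ equal $v_0$ outside $B_{1/2}$. Our choice of $\delta$ therefore gives $v_0>w_j$ on $\partial B(x_j,r)$ and $v_0<w_j$ on $\partial B(x_j,r/2)$.

By induction, $v_k$ is continuous, $\Delta v_k\geq4\delta$ and $0\leq v_k\leq2$. Moreover $v_k\leq2r^{2k}$ on $N^k$ disjoint discs of radius $r^k/2$, which for $k\geq1$ lie in a fixed compact subset of $B_{1/2}$. Regard $\delta^{-1}v_k(\cdot/2)$ as a function on $B_2\subset\R^n$ depending on the first two variables only. It shows that, for large $k$,
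\[
\Theta_n(3r^{2k}/\delta,\,2/\delta)\geq c\,(Nr^2)^k,
\]
with $c$ independent of $k$. Hence $\kappa_n\leq1-\log N/(2\log(1/r))<1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Beliaev and Smirnov \cite{BS} proved that $\mathcal B(1)>0.23$. That is, there is a conformal map $\phi(z)=z+O(1/z)$ of $\{|z|>1\}$ such that
\[
\limsup_{s\to0}\frac{\log\int_0^{2\pi}|\phi'((1+s)e^{i\theta})|\,d\theta}{\log(1/s)}>0.23.
\]
On $|z|=1+s$ we have $cs\leq|\phi'|\leq C/s$, and $|\phi'|$ varies by a bounded factor on arcs of length $s$. We sort these values dyadically. Along a sequence $s\to0$ we obtain $N_s$ points $z_i$ on this circle, at mutual distance at least $s$, such that
\[
|\phi'(z_i)|\approx s^{-a},\qquad N_s\geq s^{-1.23+a},\qquad a=a(s)\to a_0.
\]

\emph{Step 1: the range of $a_0$.} The function $G=\log|\phi^{-1}|$, extended by zero, is subharmonic in $\R^2$. Theorem \ref{T3} and a change of variables give, for $0<\beta<\sigma<1$,
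\[
\int_{1<|z|<2}|\phi'|^{2\sigma}(|z|-1)^{-(1+\beta)(1-\sigma)}\,dA<\infty.
\]
Hence $N_s\,s^{2-2a\sigma-(1+\beta)(1-\sigma)}$ is bounded. Letting $\beta\to\sigma$, we find that $\sigma^2-2a_0\sigma+a_0\geq0.23$ for all $\sigma\in[0,1]$. The values $\sigma=0$ and $\sigma=1$ give $0<a_0<1$. Then $\sigma=a_0$ gives $a_0(1-a_0)\geq0.23$. Consequently
\[
0.35<a_0<0.65.
\]

\emph{Step 2: the discs.} Put $\rho=s^{a-0.35}$, so that $\rho\to0$. Choose
\[
N\geq cN_s/\rho\geq cs^{-0.88}
\]
points $\zeta_j$ on $|z|=1+s$, each within $s/4$ of some $z_i$, at mutual distance at least $\rho s$. Let $x_j=\phi(\zeta_j)$. By Koebe's theorem there is $r\approx\rho s^{1-a}=s^{0.65}$ such that
\[
B(x_j,2r)\subseteq\phi\bigl(B(\zeta_j,\rho s/2)\bigr).
\]
For small $s$ these discs are disjoint and lie in $B_4$. Let $w$ equal $1$ on $\partial B_8$, vanish on the discs $\overline{B(x_j,r/2)}$, and be harmonic elsewhere in $B_8$.

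\emph{Step 3: the lower bound for $w$.} The subharmonic function $V=(G-\log(1+s+\rho s))_+$ vanishes on all the discs and is bounded in $B_8$. So $w\geq cV$.

Consider the image under $\phi$ of the outward radial segment of length $2\rho s$ starting at $\zeta_j$. It has length at most $Cr$, avoids $B(x_l,2r)$ for $l\neq j$, and ends at a point where $V\geq c\rho s$. Apply Harnack's inequality along the part of this curve after its last exit from $B(x_j,r)$, and then along $\partial B(x_j,r)$. This gives
\[
w\geq c\rho s=cs^{a+0.65}\quad\mbox{on }\partial B(x_j,r).
\]

Since $a_0<0.65$, this lower bound divided by $r^2$ tends to infinity. Since $0.88>\frac43\cdot0.65$, so does $Nr^{4/3}$. After a dilation by $1/8$, Lemma \ref{iter} applies for small $s$.
\end{proof}

\section{Oscillatory integrals}\label{S6}

We now work in case (II), in any dimension, with $1/2<\sigma<1$.

\begin{lemma}\label{size}
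For $\lambda\geq\lambda_0$ we have $|O_\lambda|\leq C\lambda^{\sigma-1}$ and $\int_B(g_\lambda+|p_\lambda|)\,dx\leq C\lambda^\sigma$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{key}, since $\Lambda\geq\lambda$ on $O_\lambda$. Next, $0\leq g_\lambda\leq\min\{\lambda,\Lambda\}$, so \eqref{key} gives $\int g_\lambda\leq C\lambda^\sigma$ and $\int g_\lambda^2\leq C\lambda^{1+\sigma}$. By \eqref{Q}, $\int p_\lambda^2\leq C\lambda^{1+\sigma}$. The Cauchy--Schwarz inequality then yields $\int_{O_\lambda}|p_\lambda|\leq C\lambda^\sigma$. Outside $O_\lambda$ we have $|p_\lambda|=|p|\leq\lambda^\sigma\Lambda^{-\sigma}|p|$ a.e., and \eqref{key} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Constants may now depend on $M$. We may assume that $\tau$ is large and positive, that $\|\chi\|_{C^1}=1$, and, by mollification, that $v$ is smooth in $B_{7/4}$. Let $U$ be a normalised function equal to $(v+2M)/(3M)$ in $B_1$. It suffices to estimate $I=\int e^{3iM\tau U}\chi\,dx$. Choose
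\[
\eta=\tau^{-1/2},\qquad\lambda=(3M)^{-1}(2\eta)^{-1/3}\approx\tau^{1/6},
\]
and write $u=u_\lambda$ and $X=\nabla u$. Almost everywhere in $B_1\setminus O_\lambda$,
\[
(3M)^{-1}\leq\Delta U=\Delta u\leq\lambda\langle X\rangle^{1/3},
\]
and hence $|X|^2\geq3\eta^2$ there.

Let $\Phi=\omega(|X|^2/\eta^2)$, where $0\leq\omega\leq1$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[3,\infty)$. Then $e^{3iM\tau U}=\Phi e^{3iM\tau u}$ a.e.\ in $B_1\setminus O_\lambda$. An integration by parts gives
\[
|I|\leq2|O_\lambda|+\frac1{3M\tau}\int\Bigl|\dv\Bigl(\chi\Phi\frac X{|X|^2}\Bigr)\Bigr|\,dx.
\]
The divergence vanishes where $|X|<\eta$. Elsewhere $\langle X\rangle\approx|X|$, and the divergence is bounded by
\[
C\Bigl(\frac1{|X|}+\frac{\Delta u}{|X|^2}+\frac{|D^2u\,X\cdot X|}{|X|^4}\Bigr)\leq C\eta^{-1}+C\eta^{-5/3}(g_\lambda+|p_\lambda|).
\]
Lemma \ref{size} now gives
\[
|I|\leq C\bigl(\lambda^{\sigma-1}+\eta+\eta^{1/3}\lambda^\sigma\bigr)\leq C\tau^{-(1-\sigma)/6}.
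\]
Taking $\sigma$ close to $1/2$ finishes the proof.
\end{proof}

\section{Results for rough domains}\label{S7}

Let $\Omega\subset\R^n$, $n\geq2$, be an arbitrary bounded domain, and let $G$ be its Green function with pole $x_0$. Extended by zero and regularised, $G$ is subharmonic away from $x_0$. It vanishes on $\partial\Omega$ outside a polar set, and its Riesz measure is the harmonic measure $\omega^{x_0}$. By covering and scaling, Theorem \ref{T3} applies on compact subsets of any open set in which a nonnegative function is subharmonic.

The first application links the two integrability questions discussed in \cite{CMMR}, with no assumption on the geometry of the boundary.

\begin{corollary}
Suppose that every positive superharmonic function in $\Omega$ is integrable. Then the solution of \eqref{SV} satisfies $\int_\Omega u^{-s}dx<\infty$ for $0<s<1/9$, and for $0<s<1/4$ if $n=2$.
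\end{corollary}

\begin{proof}
We first show that $u\leq AG$ for some $A$. Otherwise there are $y_j\in\Omega$ with $u(y_j)\geq4^jG(y_j)$. Writing $G_\Omega$ for the Green kernel, the function $\sum_j2^{-j}G_\Omega(\cdot,y_j)/G(y_j)$ is finite at $x_0$, hence superharmonic. Its integral is $\sum_j2^{-j}u(y_j)/G(y_j)=\infty$, a contradiction.

The function $v=(A+1)G-u$ is positive in $\Omega$ and satisfies $\Delta v=1$ in $\Omega\setminus\{x_0\}$. Its extension by zero is subharmonic away from $x_0$, after regularisation. Theorem \ref{T3} shows that $v^{-s}$ is integrable over the part of $\Omega$ near $\partial\Omega$. There $v\leq(A+1)G\leq Cu$, by the Maximum Principle.
\end{proof}

Part (i) of the next corollary is a dimension-free counterpart of the Carleson--Jones problem on the length of Green lines \cite{CJ}; the elementary range is $\theta>1/2$. Part (ii) extends to arbitrary domains in $\R^n$ the bound $2-c/\alpha$ of Jones and Makarov \cite{JM}.

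\begin{corollary}
\begin{enumerate}
\item[(i)] For every $\theta>7/18$, and every $\theta>1/4$ if $n=2$,
\[
\int_0^1\mathcal H^{n-1}(\{x\in\Omega:G(x)=t\})\,t^{\theta-1}\,dt<\infty.
\]
\item[(ii)] For $\alpha\geq1$, the set $X_\alpha$ of $x\in\partial\Omega$ with $\liminf_{r\to0}r^{2-n-\alpha}\omega^{x_0}(B(x,r))>0$ has Hausdorff dimension at most $n-c(n)\alpha^{1-n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) we may assume $\theta<1/2$. Apply Theorem \ref{T3} to $G$ with $\sigma=1/2$ and $\beta=1-2\theta$, and use the coarea formula.

For (ii), take $a,b$ from Proposition \ref{step}, with $\eps$ the largest power of $2$ not exceeding $\min\{\eps_0,c_0/2\}/\alpha$. Suppose that $\dim X_\alpha>d>n-a+\alpha b$. Jensen's formula gives
\[
\sup_{B(x,2r)}G\geq cr^{2-n}\omega^{x_0}(B(x,r)).
\]
By Frostman's lemma there is a nonzero measure $\nu$ on $X_\alpha$, and a constant $c'>0$, such that $\nu(q)\leq\ell(q)^d$ and $\sup_{3q}G\geq c'\ell(q)^\alpha$ for all small dyadic $q$ with $\nu(q)>0$. Since $d>n-2$, the measure $\nu$ does not charge polar sets, so it is carried by $\{G=0\}$.

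For every $A>0$, inequality \eqref{ind} with $t=0$ holds for all sufficiently small cubes. Proposition \ref{step} extends it to cubes of a fixed size. Letting $A\to0$ gives $\nu=0$, a contradiction. Hence $\dim X_\alpha\leq n-a+\alpha b\leq n-a/2$.
\end{proof}

Finally, we consider the obstacle problem with a merely measurable right-hand side. Its free boundary is known to be porous \cite{KKPS}, which gives a dimension bound depending on $n$ and on the size of the right-hand side. The codimension can in fact be bounded below by an absolute constant.

\begin{corollary}
Let $U\geq0$ solve $\Delta U=f\mathbf 1_{\{U>0\}}$ in an open subset of $\R^n$, where $1\leq f\in L^\infty$. Then compact subsets of the free boundary $\partial\{U>0\}$ have upper Minkowski dimension at most $n-2/9$, and at most $3/2$ if $n=2$.
\end{corollary}

\begin{proof}
Here constants may depend on $U$ and on the compact set. At free boundary points $x$ one has the standard estimates $cr^2\leq\sup_{B(x,r)}U\leq Cr^2$; see \cite{KKPS}. They imply that $B(x,2r)$ contains a ball of radius $cr$ on which $0<U\leq Cr^2$. By Theorem \ref{T3}, the set $\{0<U\leq Cr^2\}$ locally has measure $O(r^{2s})$ for every $s<1/9$, and for every $s<1/4$ if $n=2$. So there are at most $Cr^{2s-n}$ disjoint balls of radius $2r$ centred on the compact set.
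\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BJ} M. Badger and R. Jain, \emph{Universal dimension drop for harmonic measure}, arXiv:2612.15393.

\bibitem{BS} D. Beliaev and S. Smirnov, \emph{Random conformal snowflakes}, Ann. of Math. 172 (2010), 597--615.

\bibitem{BIPS} I. Binder, O. Ivrii, I. Prause and S. Smirnov, \emph{Brennan's conjecture and the universal integral means spectrum}, arXiv:2610.23853.

\bibitem{Bo} J. Bourgain, \emph{On the Hausdorff dimension of harmonic measure in higher dimension}, Invent. Math. 87 (1987), 477--483.

\bibitem{BGLS} L. Buhovsky, A. Gl\"ucksam, A. Logunov and M. Sodin, \emph{Translation-invariant probability measures on entire functions}, J. Anal. Math. 139 (2019).

\bibitem{Ca} A. Carbery, \emph{A uniform sublevel set estimate}, Contemp. Math. 505 (2010).

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. 12 (1999), 981--1015.

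\bibitem{CMMR} A. Carbery, V. Maz'ya, M. Mitrea and D. Rule, \emph{The integrability of negative powers of the solution of the Saint Venant problem}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014); arXiv:1204.4590.

\bibitem{CJ} L. Carleson and P. Jones, \emph{On coefficient problems for univalent functions and conformal dimension}, Duke Math. J. 66 (1992), 169--206.

\bibitem{Gap} \emph{A dimension-independent gap for harmonic measure}, arXiv:2612.11001.

\bibitem{Gl} A. Gl\"ucksam, \emph{Optimal growth of frequently oscillating subharmonic functions}, Anal. Math. Phys. 11 (2021).

\bibitem{Gr} J. Green, \emph{Lower bounds on $L^p$ quasi-norms and the uniform sublevel set problem}, Mathematika 67 (2021).

\bibitem{Ha} T. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

\bibitem{JM} P. Jones and N. Makarov, \emph{Density properties of harmonic measure}, Ann. of Math. 142 (1995), 427--455.

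\bibitem{JW} P. Jones and T. Wolff, \emph{Hausdorff dimension of harmonic measures in the plane}, Acta Math. 161 (1988), 131--144.

\bibitem{KKPS} L. Karp, T. Kilpel\"ainen, A. Petrosyan and H. Shahgholian, \emph{On the porosity of free boundaries in degenerate variational inequalities}, J. Differential Equations 164 (2000), 110--117.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{KR} P. Koskela and S. Rohde, \emph{Hausdorff dimension and mean porosity}, Math. Ann. 309 (1997), 593--609.

\bibitem{LV} P.-L. Lions and C. Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris 321 (1995).

\bibitem{Ma} N. Makarov, \emph{Fine structure of harmonic measure}, St. Petersburg Math. J. 10 (1999), 217--268.

\bibitem{OSS} Y. Ouyang, D. Spector and C. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

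\bibitem{St} S. Steinerberger, \emph{On sublevel set estimates and the Laplacian}, Potential Anal. 55 (2021).

\end{thebibliography}

\end{document}
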